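\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\bfk}{\mathbf k}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\RB}{\mathrm{RB}}
\newcommand{\Lyn}{\mathrm{Lyn}}
\newcommand{\ot}{\otimes}
\newcommand{\dm}{\diamond}
\newcommand{\vep}{\varepsilon}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Structure of mixable shuffle algebras]
{A short proof of the structure theorems for mixable shuffle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

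\begin{abstract}
Guo and Xie extended the Ditters--Hazewinkel theorem by showing that the mixable shuffle algebra of weight $\pm1$ on a free abelian semigroup is a polynomial algebra over the integers. We prove this directly from the definition of the product, by differentiating a relation of least degree. The proof needs no Lyndon words, symmetric functions, structure theory of Hopf algebras or local-global principle, and it is the same for finitely and infinitely many generators. We also give short proofs of the structure theorems of Guo and Xie over $\QQ$, $\FF_p$ and $\ZZ_p$.
\end{abstract}

\maketitle

\section{Introduction}

Rings and algebras are commutative and have an identity. Semigroups are abelian and need not have one. We write $\bfk$ for the base ring, $p$ for a prime and $\ZZ_p$ for the ring of $p$-adic integers.

\subsection{Mixable shuffle algebras and Rota-Baxter algebras}
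For a semigroup $S$ and $\lambda\in\bfk$, the {\bf mixable shuffle algebra} $\MS_{\bfk,\lambda}(S)$ has the words on $S$ as a basis. Two words are multiplied by interleaving them, and a letter of one may merge with a letter of the other at the cost of a factor $\lambda$. Guo and Keigher~\cite{GK} showed that the free commutative Rota-Baxter algebra of weight $\lambda$ on a monoid algebra $\bfk M$ is
\begin{equation}\label{eq:rb}
\RB_{\bfk,\lambda}(\bfk M)=\bfk M\ot\MS_{\bfk,\lambda}(M).
\end{equation}
Motivated by this, Guo and Xie~\cite{GX} determined the structure of many mixable shuffle algebras. Their paper culminates in the following result~\cite[Theorems 5.3 and 5.4]{GX}, which we call the {\bf main theorem}.

\begin{quote}
\emph{If $S$ is the free abelian semigroup on a finite or countable set $X$ and $\lambda=\pm1$, then $\MS_{\ZZ,\lambda}(S)$ is a polynomial algebra over $\ZZ$. For finite $X$, it has as many homogeneous polynomial generators in each degree as there are Lyndon words on $S$ of that degree.}
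\end{quote}

\subsection{The Ditters conjecture and its proofs}
For $|X|=1$ and $\lambda=1$ the algebra is that of quasi-symmetric functions, and the statement is the {\bf Ditters conjecture}~\cite{Di}. We compare our argument with three earlier ones.

Hazewinkel's first proof~\cite{Ha1} starts from Radford's theorem on shuffles of Lyndon words~\cite{Ra}, constructs polynomial generators over $\QQ$ and $p$-adically for every $p$, and glues these results. This is the route taken in~\cite{GX}, where a further argument with direct summands and direct limits handles infinite $X$.

A later and shorter proof of Hazewinkel~\cite{Ha2}, written out in detail in~\cite[Chapter 6]{GR}, combines Radford's theorem with a lambda-ring structure, plethysm and a count of ranks. It has the advantage of giving explicit generators over $\ZZ$, which neither~\cite{GX} nor the present paper does.

The closest to ours is the proof of Baker and Richter~\cite[Section 2]{BR}. They observe that $p$-th powers do not vanish modulo $p$, and invoke Borel's structure theorem for Hopf algebras~\cite[Theorem 7.11]{MM} over $\QQ$ and over every $\FF_p$. They then compare Poincar\'e series to show that the group of indecomposables is torsion-free, and conclude with Nakayama's lemma.

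\subsection{A proof by differentiation}
As in~\cite{BR}, our inputs are the coproduct and the Frobenius map. We choose generators over $\ZZ$ at the outset, by splitting the indecomposables into cyclic groups. One differentiation shows that the generators of infinite order satisfy no relation modulo any prime. A generator of finite order would produce such a relation, so there is none, and the theorem follows. Thus neither Radford's theorem nor Borel's theorem is needed, and there is no rational case, comparison of ranks or passage to a limit. Polynomiality rests only on the structure of finitely generated abelian groups. Lyndon words enter afterwards, to count the generators.

The derivations we use are the classical invariant derivations of a Hopf algebra. Applying them to relations is an old idea, familiar from Cartier's theorem on group schemes~\cite[Chapter 11]{Wa}. What we contribute is the resulting direct argument over $\ZZ$.

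Section~\ref{sec:z} contains the whole proof of the main theorem. Since that proof bypasses the explicit presentations over $\QQ$, $\FF_p$ and $\ZZ_p$ in~\cite{GX}, we recover them separately in Sections~\ref{sec:fp} and~\ref{sec:zp}. There the generators and the general plan are those of~\cite{Ha1,GX}, but the arguments are shorter and include a proof of Radford's theorem. Table~\ref{tb:sum} matches the statements.

\begin{table}[ht]
\caption{Structure theorems for $\MS_{\bfk,\lambda}(S)$}\label{tb:sum}
\begin{tabular}{|c|c|c|c|c|}
\hline
$\bfk$ & $\lambda$ & $S$ & in \cite{GX} & here\\
\hline\hline
$\ZZ$ & $\pm1$ & free & Theorems 5.3, 5.4 & Theorem~\ref{thm:z}\\
$\QQ$ & any & ordered & Theorem 2.3 & Theorem~\ref{thm:basis}(a)\\
$\FF_p$ & $0$ & ordered & Theorem 3.7 & Theorem~\ref{thm:fp}(a)\\
$\FF_p$ & nonzero & in $\mathcal P$ or $\mathcal J$ & Theorem 3.17 & Theorem~\ref{thm:fp}(b),(c)\\
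$\ZZ_p$ & unit & free of finite rank, or in $\mathcal J$ & Theorem 4.5 & Theorem~\ref{thm:zp}\\
\hline
\end{tabular}
\end{table}

\section{Structure theorems on $\ZZ$}\label{sec:z}

We recall the product and verify two of its standard properties. We then prove the main theorem and apply it to free commutative Rota-Baxter algebras.

\subsection{The product, the coproduct and $p$-th powers}
Let $S$ be a semigroup. The length of a word $w$ on $S$ is $|w|$, the empty word is $1$, and juxtaposition of words means concatenation. Let $F(w)$ be the word obtained from $w$ by raising each letter to its $p$-th power in $S$.

A {\bf placement} of words $v_1,\dots,v_k$ consists of an integer $r\ge0$ and sets $A_1,\dots,A_k$ with $|A_i|=|v_i|$ and $A_1\cup\dots\cup A_k=\{1,\dots,r\}$. Write the letters of each $v_i$, in order, in the positions $A_i$, and multiply in $S$ the letters that share a position. This gives a word $c$ of length $r$. The algebra $\MS_{\bfk,\lambda}(S)$ is the free $\bfk$-module on the words, with
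\begin{equation}\label{eq:prod}
v_1\dm\dots\dm v_k=\sum_{\text{placements}}\lambda^{|v_1|+\dots+|v_k|-r}\,c .
\end{equation}
The case $k=2$ is the definition of the product. The general case follows by induction, on replacing $A_1,A_2$ by their union. Polynomials in elements of the algebra are always evaluated with $\dm$.

For the next lemma, compare~\cite{Ho} and~\cite[Theorem 4.1]{Gu} respectively.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The linear map $\Delta(w)=\sum_{w=w'w''}w'\ot w''$ is an algebra homomorphism from $\MS_{\bfk,\lambda}(S)$ to its tensor square.
\item If $\bfk=\FF_p$, then $w^{\dm p}=\lambda^{(p-1)|w|}F(w)$ for every word $w$. In particular $w^{\dm p}=F(w)$ if $\lambda\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cutting a placement of $u,v$ in two gives factorizations $u=u'u''$ and $v=v'v''$, a placement of $u',v'$, and a placement of $u'',v''$. This is a bijection under which the exponents of $\lambda$ add. Hence $\Delta(u\dm v)=\Delta(u)\dm\Delta(v)$.

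(b) Take $v_1=\dots=v_p=w$ in Eq.~\eqref{eq:prod}. Permuting $A_1,\dots,A_p$ cyclically does not change the summand. Every orbit has size $p$, except the fixed placement $A_1=\dots=A_p=\{1,\dots,|w|\}$, which gives the stated term.
\end{proof}

\subsection{Mixable shuffle algebras with coefficients in $\ZZ$}
Let $S$ be the free abelian semigroup on any set $X$, let $\lambda=\pm1$, and put $H=\MS_{\ZZ,\lambda}(S)$. For $s\in S$, let $H_s$ be spanned by the finitely many words whose letters have product $s$. The {\bf degree} of these words is the total degree of the monomial $s$, which is positive. We have
\[
H=\ZZ1\oplus I,\qquad I=\bigoplus_{s\in S}H_s,\qquad H_s\dm H_{s'}\subseteq H_{s\cdot s'}.
\]
So the group of {\bf indecomposables} $I/I^2$ is the direct sum of the finitely generated abelian groups $H_s/(H_s\cap I^2)$. Write each of these as a direct sum of nonzero cyclic groups, and lift a generator of each summand to $H_s$. Let $Y$ be the set of all these lifts, so that
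\begin{equation}\label{eq:cyclic}
I/I^2=\bigoplus_{y\in Y}\ZZ\bar y .
\end{equation}
Let $Y_0$ consist of those $y\in Y$ whose class $\bar y$ has infinite order.

An element of degree $n>0$ is a linear combination of elements of $Y$ of degree $n$ and of products of two elements of smaller positive degree. By induction on $n$, the set $Y$ therefore generates $H$, and
\begin{equation}\label{eq:dec}
\parbox{0.82\textwidth}{every element of $I^2$ of degree $n$ is an integer polynomial, without constant or linear terms, in the elements of $Y$ of degree less than $n$.}
\end{equation}

\begin{lemma}\label{lem:ind}
For every prime $p$, the family $Y_0$ is algebraically independent over $\FF_p$ in $H/pH$.
\end{lemma}

\begin{proof}
We first attach a derivation to each $x\in Y_0$. Let $\vep:H\to\ZZ$ be the coefficient of the empty word. Let $\delta:H\to\ZZ$ be the linear map that kills $1$ and sends an element of $I$ to its coefficient of $\bar x$ in Eq.~\eqref{eq:cyclic}. As $\delta$ kills $1$ and $I^2$, we have $\delta(a\dm b)=\delta(a)\vep(b)+\vep(a)\delta(b)$. Define a linear map on $H$ by
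\[
D_x(w)=\sum_{w=w'w''}\delta(w'')\,w' .
\]
It is a derivation, since Lemma~\ref{lem:basic}(a) gives
\[
D_x(u\dm v)=\sum_{u=u'u'',\ v=v'v''}\delta(u''\dm v'')\,u'\dm v'=D_x(u)\dm v+u\dm D_x(v).
\]
If $\deg w\le\deg x$, then $\delta$ kills all proper suffixes of $w$, because their degrees are less than $\deg x$. In this case $D_x(w)=\delta(w)1$. Hence
\begin{equation}\label{eq:D}
D_x(x)=1,\qquad D_x(y)=0\quad\text{for }y\in Y\setminus\{x\}\text{ with }\deg y\le\deg x .
\end{equation}

Now suppose that $f(Y_0)=0$ in $H/pH$ for a nonzero $f\in\FF_p[\xi_y\mid y\in Y_0]$, and choose $f$ of least total degree. Clearly $f$ is not constant.

If some partial derivative of $f$ is nonzero, choose $x\in Y_0$ of largest degree with $\partial f/\partial\xi_x\ne0$. By Eq.~\eqref{eq:D}, in $H/pH$ we have
\[
0=D_x\bigl(f(Y_0)\bigr)=\sum_{y\in Y_0}\frac{\partial f}{\partial \xi_y}(Y_0)\dm D_x(y)=\frac{\partial f}{\partial \xi_x}(Y_0),
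\]
contrary to the minimality of $f$.

If all partial derivatives are zero, then $f=g^p$ for a polynomial $g$. The $p$-th power map of $H/pH$ is $\FF_p$-linear, and by Lemma~\ref{lem:basic}(b) it sends distinct words to distinct words. So it is injective, and $g(Y_0)=0$. This again contradicts minimality.
\end{proof}

To state the count of generators, choose a total order on $S$ and order words lexicographically, a proper prefix being smaller than the word. A {\bf Lyndon word} is a nonempty word smaller than each of its nonempty proper suffixes. Let $\Lyn(S)$ be the set of Lyndon words. The Chen--Fox--Lyndon theorem~\cite{CFL}, \cite[Chapter 5]{Re} says that every word on a totally ordered set is uniquely a concatenation $u_1\cdots u_r$ of Lyndon words $u_1\ge\dots\ge u_r$, called its {\bf Lyndon factors}. A superscript $(n)$ denotes the part of degree $n$.

\begin{theorem}\label{thm:z}
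Let $S$ be the free abelian semigroup on a set $X$ and let $\lambda=\pm1$. Then $\MS_{\ZZ,\lambda}(S)$ is the polynomial algebra $\ZZ[Y]$ on the graded set $Y$. If $X$ is finite, then $|Y^{(n)}|=|\Lyn(S)^{(n)}|$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Suppose that $Y\ne Y_0$. Take $y\in Y\setminus Y_0$ of least degree, let $m\ge2$ be the order of $\bar y$, and let $p$ be a prime dividing $m$. By~\eqref{eq:dec} we have
\[
my=f(Y_0)
\]
for an integer polynomial $f$ without constant or linear terms. The left side vanishes modulo $p$, so Lemma~\ref{lem:ind} gives $f=pg$ for an integer polynomial $g$. As $H$ is torsion-free, $(m/p)y=g(Y_0)\in I^2$. This contradicts the definition of $m$.

Thus $Y=Y_0$. A nonzero integer relation among the elements of $Y$, divided by the greatest common divisor of its coefficients, would give a nonzero relation modulo $2$. Lemma~\ref{lem:ind} excludes this. Since $Y$ generates $H$, we have $H=\ZZ[Y]$.

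For finite $X$, computing the rank of $H^{(n)}$ from monomials in $Y$ and from Lyndon factorizations gives
\begin{equation}\label{eq:count}
\prod_{n\ge1}(1-q^n)^{-|Y^{(n)}|}=\sum_{n\ge0}\operatorname{rank}H^{(n)}\,q^n=\prod_{n\ge1}(1-q^n)^{-|\Lyn(S)^{(n)}|}.
\end{equation}
The exponents agree by induction on $n$.
\end{proof}

\begin{remark}
The condition on the weight cannot be relaxed when $X\neq\emptyset$. If a prime $p$ divides $\lambda$, then every nonempty word is nilpotent modulo $p$ by Lemma~\ref{lem:basic}(b), so the algebra is not polynomial.
\end{remark}

\subsection{Free commutative Rota-Baxter algebras with coefficients in $\ZZ$}
Let $M=S\cup\{e\}$ be the free abelian monoid on $X$, so that $\ZZ M=\ZZ[X]$. Let $N\subseteq\MS_{\ZZ,\lambda}(M)$ be spanned by the words containing the letter $e$. We recover~\cite[Theorem 5.6]{GX}, by the same deduction as there.

\begin{coro}
For $\lambda=\pm1$, the algebra $\RB_{\ZZ,\lambda}(\ZZ[X])$ is the direct sum of the polynomial subalgebra $\ZZ[X\sqcup Y]$ and the subgroup $\ZZ[X]\ot N$.
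\end{coro}

\begin{proof}
Substitute $\MS_{\ZZ,\lambda}(M)=\MS_{\ZZ,\lambda}(S)\oplus N=\ZZ[Y]\oplus N$ in Eq.~\eqref{eq:rb}.
\end{proof}

\section{Structure theorems on $\QQ$ and $\FF_p$}\label{sec:fp}

The remaining theorems name particular generators built from Lyndon words, so their proofs need some information on how these words multiply. In this section $S$ is any semigroup with a total order on its underlying set.

\subsection{Shuffles of Lyndon words}
The following lemma is the combinatorial content of Radford's theorem~\cite{Ra}, \cite[Theorem 6.1]{Re}. A set of positions in a word {\bf spells} the word read at those positions from left to right.

\begin{lemma}\label{lem:shuffle}
Let $w$ have Lyndon factors $u_1\ge\dots\ge u_r$. Suppose that the positions of a word $z$ are partitioned into $r$ blocks spelling $u_1,\dots,u_r$ in some order. Then $z\le w$. If $z=w$, the blocks are the intervals occupied by the Lyndon factors of $w$.
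\end{lemma}

\begin{proof}
The words smaller than a given Lyndon word $u$ are closed under concatenation. Indeed, let $v,v'<u$ be nonempty. If $v$ is not a prefix of $u$, then clearly $vv'<u$. If $u=vt$, then $v'<u<t$, and so $vv'<vt=u$.

We use induction on $|w|$, the case $r\le1$ being trivial. Put $u=u_1$ and $A=\{1,\dots,|u|\}$. If $A$ is a block spelling $u$, delete it and apply the induction hypothesis.

Otherwise, the intersection of each block with $A$ spells a prefix of some $u_i\le u$, and this prefix is not $u$. So it is smaller than $u$, and so are its Lyndon factors. Cutting these prefixes into their Lyndon factors partitions $A$ into blocks spelling Lyndon words $v_1\ge\dots\ge v_k$, all smaller than $u$. By induction and the first paragraph, the prefix $z'$ of $z$ of length $|u|$ satisfies $z'\le v_1\cdots v_k<u$. Hence $z<w$.
\end{proof}

Write $u^{\ot n}$ for the concatenation of $n$ copies of $u$, and put
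\[
T=T(S)=\{u^{\ot p^i}\mid u\in\Lyn(S),\ i\ge0\}.
\]
Call a monomial {\bf restricted} if all its exponents are less than $p$.

\begin{theorem}\label{thm:basis}
Let $\lambda\in\bfk$ be arbitrary.
\begin{enumerate}
\item If $\bfk=\QQ$, then $\MS_{\bfk,\lambda}(S)$ is the polynomial algebra on $\Lyn(S)$.
\item If $\bfk=\FF_p$ or $\ZZ_p$, the restricted monomials in $T$ form a basis of $\MS_{\bfk,\lambda}(S)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Say that $z$ is lower than $w$ if it is shorter, or is a lexicographically smaller rearrangement of $w$. This partial order has no infinite descending chain. Hence any family of the form $(\text{unit})\,w+(\text{lower terms})$, with one member for each word $w$, is a basis.

Let $m_u(v)$ be the multiplicity of $u$ as a Lyndon factor of $v$. Given words $v_1,\dots,v_k$, let $w$ be the word with $m_u(w)=\sum_jm_u(v_j)$ for all $u$. Then
\begin{equation}\label{eq:lead}
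v_1\dm\dots\dm v_k=\Bigl(\prod_{u}\frac{m_u(w)!}{m_u(v_1)!\cdots m_u(v_k)!}\Bigr)w+\text{lower terms}.
\end{equation}
Indeed, placements with overlaps give shorter words. For any other placement, cut each $v_j$ into its Lyndon factors and apply Lemma~\ref{lem:shuffle}. The resulting word is at most $w$. The placements giving $w$ are exactly the ways of distributing the Lyndon factors of $w$ so that $v_j$ receives $m_u(v_j)$ copies of each $u$.

Taking the $v_j$ to be Lyndon words proves (a). For (b), the restricted monomial in which $u^{\ot p^i}$ has exponent $a_{u,i}$ has leading word $w$ with $m_u(w)=\sum_ia_{u,i}p^i$. By uniqueness of base $p$ expansions, every word arises once. The coefficient $\prod_u\bigl(m_u(w)!/\prod_i(p^i!)^{a_{u,i}}\bigr)$ is prime to $p$, since for each $u$ both numerator and denominator have $p$-adic valuation $\sum_ia_{u,i}(p^i-1)/(p-1)$, by Legendre's formula.
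\end{proof}

\subsection{Mixable shuffle algebras with coefficients in $\FF_p$}
Let $S_1=\{a\in S\mid a^p=a\}$. The following two classes are introduced in~\cite{GX}.

\begin{defn}
A well-ordered semigroup $S$ belongs to $\mathcal P$ if $a\le a^p$ for all $a$, and $a<b$ implies $a^p<b^p$. It belongs to $\mathcal J$ if $a^p\in S_1$ for all $a$, and the elements of $S_1$ precede all others.
\end{defn}

Put
\begin{gather*}
T_1=\{t\in T\mid F(t)=t\},\qquad T_2=T\setminus T_1,\\
E=\{t\in T\mid t\ne F(w)\text{ for every word }w\},\qquad \widetilde T_2=\{t-F(t)\mid t\in T_2\}.
\end{gather*}
In the notation of~\cite{GX}, $T_1=\mathrm{TL}_1=\mathrm{TEL}_1$, $E=\mathrm{TEL}_2$ and $\widetilde T_2=\widetilde{\mathrm{TL}}_2$.

\begin{prop}\label{pp:classes}
\begin{enumerate}
\item If $S\in\mathcal P$, then $(t,i)\mapsto F^i(t)$ is a bijection $E\times\ZZ_{\ge0}\to T_2$.
\item If $S\in\mathcal J$ and $\bfk=\FF_p$ or $\ZZ_p$, the restricted monomials in $T_1\sqcup\widetilde T_2$ form a basis of $\MS_{\bfk,\lambda}(S)$.
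\end{enumerate}
\end{prop}

\begin{proof}
(a) The map $F$ is strictly increasing on letters. So it is injective on words and respects Lyndon factorizations, whence $w\in T_2$ if and only if $F(w)\in T_2$. A word in $T_2$ has a letter $a\notin S_1$. If $a=b^p$, then $b\notin S_1$ and $b<a$. Since $S$ is well-ordered, taking successive preimages under $F$ must stop, and it stops at a word in $E\subseteq T_2$. This word and the number of steps are unique because $F$ is injective.

(b) Let $R=\MS_{\bfk,\lambda}(S_1)$ and note that $T(S_1)=T_1$. By Theorem~\ref{thm:basis}(b) for $S_1$ and for $S$, the restricted monomials in $T_1$ form a $\bfk$-basis of $R$, and those in $T_2$ form an $R$-basis of $\MS_{\bfk,\lambda}(S)$. Each $F(t)$ lies in $R$. Translating the variables by elements of $R$ is an automorphism of the $R$-module of polynomials of degree less than $p$ in each variable. So the restricted monomials in $\widetilde T_2$ also form an $R$-basis.
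\end{proof}

For a set $B$ of elements of an algebra, let $\bfk[\widehat B]$ be the polynomial algebra on symbols $\hat b$, $b\in B$. All the maps below are given by $\hat b\mapsto b$.

\begin{theorem}\label{thm:fp}
Let $\lambda\in\FF_p$.
\begin{enumerate}
\item If $\lambda=0$, then $\MS_{\FF_p,\lambda}(S)\cong\FF_p[\widehat T]/\langle\hat t^{\,p}\mid t\in T\rangle$.
\item If $\lambda\ne0$ and $S\in\mathcal P$, then
\[
\MS_{\FF_p,\lambda}(S)\cong\bigl(\FF_p[\widehat T_1]/\langle\hat t^{\,p}-\hat t\mid t\in T_1\rangle\bigr)\ot\FF_p[\widehat E].
\]
\item If $\lambda\ne0$ and $S\in\mathcal J$, then, with $B=T_1\sqcup\widetilde T_2$,
\[
\MS_{\FF_p,\lambda}(S)\cong\FF_p[\widehat B]/\langle\rho_b\mid b\in B\rangle,\qquad
\rho_b=\begin{cases}\hat b^{\,p}-\hat b,& b\in T_1,\\ \hat b^{\,p},& b\in\widetilde T_2.\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{proof}
All the relations hold by Lemma~\ref{lem:basic}(b). In particular, in (c) we have $(t-F(t))^{\dm p}=F(t)-F^2(t)=0$. It remains to see that the monomial basis of each quotient is sent to a basis. For (a) this is Theorem~\ref{thm:basis}(b), and for (c) it is Proposition~\ref{pp:classes}(b).

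For (b), let $t\in E$ and write $n=\sum_ia_ip^i$ in base $p$. Then $t^{\dm n}$ is the product of the elements $F^i(t)^{\dm a_i}$. By Proposition~\ref{pp:classes}(a), this identifies the monomials in $E$ bijectively with the restricted monomials in $T_2$. Now apply Theorem~\ref{thm:basis}(b).
\end{proof}

In weight $0$ the multiplication of $S$ plays no role, so (a) holds for any totally ordered set.

\section{Structure theorems on $\ZZ_p$}\label{sec:zp}

We finish by lifting Theorem~\ref{thm:fp}. Let $\lambda$ be a unit of $\ZZ_p$ and put $H=\MS_{\ZZ_p,\lambda}(S)$.

For $S\in\mathcal J$, let $B=T_1\sqcup\widetilde T_2$ and $P=\ZZ_p[\widehat B]$. The evaluation map $\phi:P\to H$ is surjective by Proposition~\ref{pp:classes}(b). Since $\phi(\rho_b)\in pH$, we can choose $Q_b\in P$ with $\phi(\rho_b)=p\,\phi(Q_b)$. Let $J$ be the ideal generated by the elements $\rho_b-pQ_b$, and let $\overline J=\bigcap_{n\ge0}(J+p^nP)$ be its $p$-adic closure.

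\begin{theorem}\label{thm:zp}
\begin{enumerate}
\item Let $S$ be the free abelian semigroup on a finite ordered set, ordered by degree and then lexicographically. Then $\ZZ_p[\widehat E]\to H$ is an isomorphism of graded algebras. In particular $E^{(n)}$ gives a basis of the indecomposables of degree $n$, and $|E^{(n)}|=|\Lyn(S)^{(n)}|$.
\item If $S\in\mathcal J$, then $\phi$ induces an isomorphism $P/\overline J\cong H$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Here $S\in\mathcal P$ and $T_1$ is empty. In each degree we have a map between free $\ZZ_p$-modules of finite rank, which is bijective modulo $p$ by Theorem~\ref{thm:fp}(b). So its matrix is square with unit determinant. The count follows as in Eq.~\eqref{eq:count}.

(b) Let $K=\ker\phi$, so that $J\subseteq K$. Theorem~\ref{thm:fp}(c) gives $K\subseteq J+pP$. As $H$ is torsion-free, this implies $K=J+pK$, and iteration gives $K\subseteq\overline J$. Conversely, $\phi(\overline J)\subseteq\bigcap_np^nH=0$ because $H$ is a free $\ZZ_p$-module.
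\end{proof}

The corresponding statements for free commutative Rota-Baxter algebras over $\QQ$, $\FF_p$ and $\ZZ_p$ follow from these theorems and Eq.~\eqref{eq:rb}, as in~\cite{GX}.

\end{document}
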